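\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\GOE}{\mathsf{GOE}}
\newcommand{\normal}{\mathsf{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the Montanari--Subag theorem\\ on Smale's 17th problem over the reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Montanari and Subag showed that a system of $n$ Gaussian homogeneous polynomial equations in $d$ real variables can be solved in polynomial time, with high probability, in two regimes: $n=d-O(\sqrt{d\log d})$ with degrees below $d^2$, and $n=d-1$ with maximal degree at least $d^2$. We give a short proof, with the same bounds on running time and failure probability. It rests on one first moment estimate, which counts the nearly singular near-zeros in a net of any mesh. The only random matrix input is that a GOE matrix is very unlikely to be nearly positive semidefinite, which we prove in a few lines.
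\end{abstract}

\tableofcontents

\section{Introduction and main result}

The seventeenth problem on Smale's list \cite{Sma98} asks whether an approximate zero of a random system of complex polynomials can be computed in average polynomial time. This is now known to be possible. Smale raised the same question over the reals, and there the first general result is a theorem of Montanari and Subag \cite{MS24}. Our purpose is to give a simpler proof of that theorem.

Fix $d\ge2$, $1\le n\le d-1$ and degrees $p_1,\dots,p_n\ge2$, and put $p=\max_ip_i$. The random system is $F=(F_1,\dots,F_n)$, where
\[
F_i(x)=\sum_{\alpha_1+\dots+\alpha_d=p_i}\Big(\frac{p_i!}{\alpha_1!\cdots\alpha_d!}\Big)^{1/2}a^{(i)}_\alpha\,x_1^{\alpha_1}\cdots x_d^{\alpha_d}
\]
and the $a^{(i)}_\alpha$ are independent real standard Gaussians. We look for zeros on the unit sphere $\Sp^{d-1}$. An algorithm receives the $N=\sum_i\binom{d+p_i-1}{p_i}$ coefficients of the monomials. As in \cite{MS24}, it works with real numbers \cite{BSS89}, and each read, write, comparison, arithmetic operation or square root has unit cost. It \emph{solves} the system if it returns an approximate solution (Definition~\ref{def:apx}) when $F$ has a zero on $\Sp^{d-1}$, and returns FALSE when $F$ has none.

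\begin{theorem}[{\cite[Theorem 1]{MS24}}]\label{thm:main}
There are absolute constants $A,C,\delta_0>0$ with the following property. Given $\delta\in(0,\delta_0)$ and $\delta'>0$, let $n$ and $\eps$ be as follows:
\begin{enumerate}
\item $n=\lfloor d-A\sqrt{d\log d}\rfloor$ and $\eps=Ce^{-d/C}$, if $p<d^2$ and $Ce^{-d/C}<\delta$;
\item $n=d-1$ and $\eps=p^{-d}$, if $p\ge d^2$ and $p^{-d}<\delta$;
\item $n=d-1$ and $\eps=\delta$, in all other cases.
\end{enumerate}
Then a deterministic algorithm solves the system with probability at least $1-\eps$, using at most $C_0(\delta,\delta')N^{5.5+\delta'}$ operations.
\end{theorem}

We deduce this in Section~\ref{sec:main} from statements about two algorithms. Each takes a target failure probability $\eps\in(0,1)$, and each is governed by the integer
\[
\ell:=\big\lceil\log_2\big((dp)^d/\eps\big)\big\rceil .
\]
The constants $A_0,c_1,c_2,\dots$ and those implied by $O(\cdot)$ are absolute.

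\begin{theorem}[Hessian descent]\label{thm:descent}
There is a constant $A_0$ such that, if $1\le n\le d-A_0\sqrt\ell$, then Algorithm~\ref{alg:descent} returns an approximate solution with probability at least $1-\eps$. It uses $O(Nd^2p^5\ell^2)$ operations.
\end{theorem}

\begin{theorem}[Multi-scale search]\label{thm:search}
If $n=d-1$, then Algorithm~\ref{alg:search} solves the system with probability at least $1-\eps$. It uses at most $\eps^{-1}Np\,\ell\,(c_1p\sqrt\ell)^{n}$ operations.
\end{theorem}

For $p\le d^2$ and $\eps=2^{-d}$, the cost in Theorem~\ref{thm:descent} is $O(Nd^4(\log d)^2p^5)$, so \cite[Theorem~2]{MS24} is recovered as well. Theorem~\ref{thm:search} takes the place of \cite[Theorem~3]{MS24}, whose three tuning parameters we do not need. The only results we quote are Bernstein's inequality for trigonometric polynomials and Gaussian concentration, both stated in Section~\ref{sec:prelim}.

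\subsection{Approximate solutions}

For $x\in\Sp^{d-1}$ write $T_x=x^\perp$ and
\[
\sigma(x):=\sigma_{\min}\big(DF(x)|_{T_x}\big)=\min_{w\in\Sp^{n-1}}\big\|w^{\mathsf T}DF(x)|_{T_x}\big\| .
\]
If $\sigma(x)>0$, let $v$ be the solution of least norm in $T_x$ of $F(x)+DF(x)v=0$. Equivalently, $v$ is the solution in $T_x$ orthogonal to the kernel of $DF(x)|_{T_x}$. It satisfies $\|v\|\le\|F(x)\|/\sigma(x)$. Newton's map is $\Phi(x)=(x+v)/\|x+v\|$. If $\sigma(x)=0$, set $\Phi(x)=x$.

\begin{definition}\label{def:apx}
A point $x^0\in\Sp^{d-1}$ is an \emph{approximate solution} if $F$ has a zero $z\in\Sp^{d-1}$ such that the iterates $x^{i+1}=\Phi(x^i)$ satisfy $\|x^i-z\|\le2^{1-2^i}\|x^0-z\|$ for every $i\ge0$.
\end{definition}

\subsection{Optimization, and the idea of the proof}

Following \cite{MS24}, we minimize $H(x)=\frac12\|F(x)\|^2$. Writing $F(x)=ru$ with $r\ge0$ and $\|u\|=1$, we have
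\begin{equation}\label{eq:hess}
\nabla^2H(x)[v,v]=\|DF(x)v\|^2+r\,\ip{u}{D^2F(x)[v,v]} .
\end{equation}
The first term vanishes on the kernel of $DF(x)|_{T_x}$, which has dimension $k=d-1-n$. For fixed $x$ and $u$, the form $\ip{u}{D^2F(x)}$ on this kernel is a multiple of a GOE matrix. So it has a negative direction except with probability $e^{-\Omega(k^2)}$.

The difficulty is to make this uniform in $x$. In this paragraph and the next we ignore factors polynomial in $p$ and $\ell$. A kernel vector borrowed from a net point at distance $\eta$ makes the first term of \eqref{eq:hess} of order $\eta^2$, so one needs $\eta\lesssim\sqrt r$. But $r$ becomes exponentially small, and a net that fine is too large for a union bound. Montanari and Subag keep the net coarse and track the kernel. This takes perturbation theory for singular subspaces, and uniform bounds on intermediate singular values that come from Selberg's integral. A separate argument, based on the Kac--Rice formula, then controls $\sigma$ at the zeros of $F$.

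We use the fine nets, but only a small part of each. Negative curvature is needed only at points that are not yet approximate solutions, and at such a point $\sigma(x)\lesssim\sqrt r$. Hence, in a net of mesh $\eta\approx\sqrt r$, the point $y$ nearest to $x$ satisfies
\[
\|F(y)\|\lesssim\eta\qquad\text{and}\qquad\sigma(y)\lesssim\eta .
\]
These are $n+(d-n)=d$ conditions on a sphere of dimension $d-1$. The expected number of net points that satisfy them is therefore at most $e^{O(\ell)}\eta$, however small $\eta$ is. This one estimate does two jobs. It is summable over dyadic $\eta$, so the union bound for the curvature works once $k^2$ is a large multiple of $\ell$. It also shows that there are no such points at very fine scales, so every point with a very small residual is an approximate solution. In particular, neither algorithm has to estimate a singular value.

\subsection{Hessian descent}

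The algorithms and the proofs use the parameters
\begin{equation}\label{eq:par}
B=24\sqrt\ell,\qquad L=16p^3B,\qquad M=128p^4B^2,\qquad K=4^\ell L^{3d},\qquad\rho=(2^\ell K)^{-2}.
\end{equation}
They can be computed in $O(\ell)$ operations. Since $d\log\ell=d\log d+d\log(\ell/d)\le2\ell$, we have
\begin{equation}\label{eq:logs}
\log K=O(\ell),\qquad\log(1/\rho)=O(\ell).
\end{equation}
In the first algorithm, $c_2$ is a large integer that is fixed in Section~\ref{sec:descent}.

\medskip
\begin{algorithm}[H]
\caption{Hessian descent}\label{alg:descent}
$x\leftarrow(1,0,\dots,0)$\;
\For{$i=1,\dots,c_2p^4\ell^2$}{
 $r\leftarrow\|F(x)\|$ and $s\leftarrow\sqrt{r/M}$\;
 look for a unit vector $v\in T_x$ with $\nabla^2H(x)[v,v]\le-r$\;
 \lIf{there is none}{\KwRet $x$}
 let $x'$ be whichever of $x+sv$ and $x-sv$ has the smaller value of $H$\;
 $x\leftarrow x'/\|x'\|$\;
}
\KwRet $x$\;
\end{algorithm}

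\subsection{Multi-scale search}

For $j\ge0$, cut each of the $2d$ facets of $[-1,1]^d$ into $2^{j(d-1)}$ congruent closed cubes, the \emph{cells of level $j$}. Each cell is the union of $2^{d-1}$ cells of the next level, its \emph{children}. Let $y_Q\in\Sp^{d-1}$ be the normalized center of the cell $Q$.

Suppose $n=d-1$ and put $t_j=2pB\sqrt n\,2^{-j}$. A cell $Q$ of level $j$ \emph{passes} if $\|F(y_Q)\|\le t_j$. Let $J$ be the least integer with $t_J\le\rho$, so that $1\le J=O(\ell)$, and let $\Lambda=8dJ(8pB)^n/\eps$.

\medskip
\begin{algorithm}[H]
\caption{Multi-scale search}\label{alg:search}
starting from the $2d$ facets, test cells one at a time in depth-first order, descending to the children of a cell only if it passes\;
as soon as a cell $Q$ of level $J$ passes, \KwRet $y_Q$\;
if no cell is left, or if more than $\Lambda$ tests would be needed, \KwRet FALSE\;
\end{algorithm}

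\subsection{Earlier work}

The complex problem was solved through the work of Beltr\'an and Pardo \cite{BP09}, B\"urgisser and Cucker \cite{BC11} and Lairez \cite{Lai17}, by homotopy methods. Over the reals, we know of no proof of Theorem~\ref{thm:main} other than the one in \cite{MS24}; see also the survey \cite[Section 5.1]{Sub26}. Hessian descent originates in Subag's work on spin glasses \cite{Sub21}. It was applied to random equations in \cite{MS23}, and matching lower bounds for Lipschitz algorithms in that setting appear in \cite{MS26}.

Both of our algorithms are streamlined versions of those in \cite{MS24}. From that paper we also take the restriction of \eqref{eq:hess} to the kernel, the union bound over $(x,u)$, the fourth order analysis of a descent step, and the first moment count of the cells that pass. The grid projected from the cube is that of Cucker, Krick, Malajovich and Wschebor \cite{CKMW08}. The joint smallness of $\|F\|$ and $\sigma$ is what the real condition number measures \cite{CKMW12}. Nguyen \cite{Ngu14} and Erg\"ur, Paouris and Rojas \cite{EPR19} bounded that condition number by net arguments, for square and overdetermined systems. Our Lemma~\ref{lem:count} is an estimate of the same kind. Lemma~\ref{lem:deriv} follows \cite{EPR19}, which builds on Kellogg \cite{Kel28}. Lemma~\ref{lem:goe} uses the familiar computation of the statistical dimension of a self-dual cone \cite{ALMT14}. Lemma~\ref{lem:newton} is a standard Kantorovich-type estimate; compare \cite{SS96}.

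What we add is the use of the count at all scales at once, with the mesh tied to the residual, to obtain negative curvature wherever Newton's method may fail (Proposition~\ref{prop:criteria}).

\section{Preliminaries}\label{sec:prelim}

We quote two classical facts.
\begin{itemize}
\item \emph{Bernstein's inequality} \cite[Section 5.1]{BE95}. A real trigonometric polynomial $f$ of degree at most $p$ satisfies $\max|f'|\le p\max|f|$.
\item \emph{Gaussian concentration} \cite[Theorems 3.20 and 5.6]{BLM13}. If $g\sim\normal(0,I_m)$ and $f$ is $\lambda$-Lipschitz, then $\operatorname{Var}f(g)\le\lambda^2$ and $\prob(f(g)\le\E f(g)-t)\le e^{-t^2/(2\lambda^2)}$ for $t>0$.
\end{itemize}
For $g\sim\normal(0,I_m)$ and $t>0$ we also have
\begin{equation}\label{eq:gauss}
\prob(\|g\|\le t)\le(2t/\sqrt m)^m,\qquad\prob(\|g\|\ge t)\le2^{m/2}e^{-t^2/4}.
\end{equation}
The first bound holds because the density is at most $(2\pi)^{-m/2}$ and the unit ball has volume at most $(2\pi e/m)^{m/2}$. The second follows from $\E e^{\|g\|^2/4}=2^{m/2}$.

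\paragraph{Nets.}
On $\{\|x\|\ge1\}$, the map $x\mapsto x/\|x\|$ is the nearest point projection onto the unit ball, so it is $1$-Lipschitz. By homogeneity it does not increase $\|F\|$. In particular, for a cell $Q$ of level $j$,
\begin{equation}\label{eq:cell}
\big\|x/\|x\|-y_Q\big\|\le\sqrt{d-1}\;2^{-j}\qquad(x\in Q).
\end{equation}
Given $\eta\in(0,1]$, take the least $j$ with $\sqrt d\,2^{-j}\le\eta$. The points $y_Q$ of that level form an $\eta$-net $\cN_\eta$ of $\Sp^{d-1}$, and
\begin{equation}\label{eq:net}
|\cN_\eta|\le2d\,(2\sqrt d/\eta)^{d-1}\le(2d)^d\eta^{1-d}\le2^\ell\eta^{1-d}.
\end{equation}
The same construction gives a $(1/L)$-net $\cM$ of $\Sp^{n-1}$ with $|\cM|\le2^\ell L^d\le K$.

\paragraph{The law at a point.}
We write $W\sim\GOE(k)$ for a symmetric $k\times k$ matrix whose entries on and above the diagonal are independent centered Gaussians, of variance $2$ on the diagonal and $1$ above it. This law is invariant under orthogonal conjugation. For fixed $y\in\Sp^{d-1}$, the following objects, for $i\le n$, are mutually independent:
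\begin{equation}\label{eq:law}
F_i(y)\sim\normal(0,1),\quad DF_i(y)|_{T_y}\sim\normal(0,p_iI_{d-1}),\quad D^2F_i(y)|_{T_y}\sim\sqrt{p_i(p_i-1)}\,\GOE(d-1).
\end{equation}
Indeed, $\E F_i(x)F_i(x')=\ip{x}{x'}^{p_i}$ is rotation invariant, so we may take $y=(1,0,\dots,0)$. Then \eqref{eq:law} is read off from the coefficients of $x_1^{p_i}$, $x_1^{p_i-1}x_a$ and $x_1^{p_i-2}x_ax_b$ with $a,b\ge2$.

\paragraph{Derivatives.}
We measure $D^jF(x)$ in the operator norm of a $j$-linear map.

\begin{lemma}\label{lem:deriv}
Let $\cE_0$ be the event that $\|D^jF(x)\|\le(2p)^jB$ for all $j\ge0$ and all $\|x\|\le1+1/p$. Then $\prob(\cE_0^c)\le2^{-\ell}$.
\end{lemma}

\begin{proof}
Let $G$ be a system of homogeneous polynomials of degrees at most $p$, and write $\|G\|_\infty=\max_{\Sp^{d-1}}\|G\|$. Let $x,v$ be orthonormal and $\|u\|=1$. Bernstein's inequality for $\theta\mapsto\ip{u}{G(x\cos\theta+v\sin\theta)}$ gives $\|DG(x)v\|\le p\|G\|_\infty$. Euler's identity gives $\|DG(x)x\|\le p\|G\|_\infty$. So $\|DG(x)\|\le2p\|G\|_\infty$ on the sphere. Directional derivatives of $G$ are again such systems, so by induction $\|D^jF(x)\|\le(2p)^j\|F\|_\infty$ on the sphere. By homogeneity this bound holds in the unit ball, and it holds up to a factor $(1+1/p)^p\le3$ in the ball of radius $1+1/p$.

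It remains to show that $\|F\|_\infty\le8\sqrt\ell$ with the stated probability. As $F$ is $2p\|F\|_\infty$-Lipschitz in the unit ball, $\|F\|_\infty\le2\max\{\|F(y)\|:y\in\cN_{1/(4p)}\}$. This net has at most $2^\ell(4p)^d\le2^{3\ell}$ points. By \eqref{eq:gauss}, each of them has $\|F(y)\|\ge4\sqrt\ell$ with probability at most $2^\ell e^{-4\ell}\le2^{-4\ell}$.
\end{proof}

For $x,y\in\Sp^{d-1}$, let $R$ be the rotation in a plane containing $x$ and $y$ that takes $y$ to $x$. It maps $T_y$ onto $T_x$, and $\|R-I\|=\|x-y\|$. On $\cE_0$, for a unit vector $v\in T_y$ and $j\in\{0,1,2\}$,
\begin{equation}\label{eq:transport}
\big\|D^jF(x)[(Rv)^{\otimes j}]-D^jF(y)[v^{\otimes j}]\big\|\le\big((2p)^{j+1}+j(2p)^j\big)B\,\|x-y\|\le L\|x-y\| .
\end{equation}
The cases $j=0,1$ show that $\|F\|$ and $\sigma$ are $L$-Lipschitz on the sphere.

\section{A bound on the Hessian at one point}

Put $k=d-1-n$. Call a pair $(y,w)\in\Sp^{d-1}\times\Sp^{n-1}$ \emph{flat} if
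\[
\ip{w}{D^2F(y)[v,v]}>-4\quad\text{for every unit vector $v\in T_y$ with $DF(y)v=0$.}
\]

\begin{lemma}\label{lem:goe}
Let $k\ge400$ and fix $(y,w)$. Conditionally on $F(y)$ and $DF(y)|_{T_y}$, the pair $(y,w)$ is flat with probability at most $e^{-k^2/16}$.
\end{lemma}

\begin{proof}
The kernel of $DF(y)|_{T_y}$ has dimension $k$ almost surely. By \eqref{eq:law}, the restriction of $\ip{w}{D^2F(y)}$ to it is conditionally distributed as $\nu W$, where $W\sim\GOE(k)$ and $\nu^2=\sum_iw_i^2p_i(p_i-1)\ge1$. So it suffices to bound $\prob(\lambda_{\min}(W)>-4)$.

Let $f(W)=(\sum_i\min(\lambda_i(W),0)^2)^{1/2}$ be the Frobenius distance from $W$ to the positive semidefinite cone. It is a $\sqrt2$-Lipschitz function of the standard Gaussians that define $W$. We have $f(W)^2+f(-W)^2=\|W\|_{\rm F}^2$, and $-W$ has the law of $W$. Hence $\E f^2=k(k+1)/2$, and $\operatorname{Var}f\le2$ gives $\E f\ge k/\sqrt2$. If $\lambda_{\min}(W)>-4$, then $f(W)\le4\sqrt k\le k/5\le\E f-k/2$. By Gaussian concentration this has probability at most $e^{-k^2/16}$.
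\end{proof}

\section{Counting nearly singular points}

A \emph{scale} is a number $\eta\in\{1,\frac12,\frac14,\dots\}$. Define
\[
S_\eta:=\big\{y\in\cN_\eta:\ \|F(y)\|\le L^3\eta\ \text{ and }\ \sigma(y)\le L^3\eta\big\}.
\]

\begin{lemma}\label{lem:count}
For every scale $\eta$, we have $\E|S_\eta|\le K\eta$.
\end{lemma}

\begin{proof}
Fix $y\in\cN_\eta$ and put $t=L^3\eta$. If $\sigma(y)\le t$, then some combination of the rows of $DF(y)|_{T_y}$, with a unit coefficient vector $w$, has norm at most $t$. Some $|w_i|$ is at least $1/\sqrt n$, and then row $i$ lies within $\sqrt n\,t$ of the span of the other rows. By \eqref{eq:law}, the distance from row $i$ to that span is distributed as $\sqrt{p_i}$ times the norm of a standard Gaussian vector of dimension $(d-1)-(n-1)=d-n$. Since $F(y)$ is independent of these rows, \eqref{eq:gauss} gives
\[
\prob(y\in S_\eta)\le(2t)^n\cdot n\,(2\sqrt n\,t)^{d-n}\le(2dt)^d\le2^\ell L^{3d}\eta^d .
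\]
Now multiply by the bound \eqref{eq:net} on $|\cN_\eta|$.
\end{proof}

\section{Good events}

Besides $\cE_0$, we use two events:
\begin{itemize}
\item[$\cE_1$:] $S_\eta$ is empty for every scale $\eta\le\sqrt\rho$.
\item[$\cE_2$:] No pair $(y,w)\in S_\eta\times\cM$ is flat, for any scale $\eta$.
\end{itemize}

\begin{lemma}\label{lem:good}
We have $\prob(\cE_0\cap\cE_1)\ge1-\eps/2$. If $n\le d-A_0\sqrt\ell$ for a large enough constant $A_0$, then also $\prob(\cE_0\cap\cE_1\cap\cE_2)\ge1-\eps/2$.
\end{lemma}

\begin{proof}
Summing Lemma~\ref{lem:count} over the scales $\eta\le\sqrt\rho$ gives $\prob(\cE_1^c)\le2K\sqrt\rho=2\cdot2^{-\ell}$.

Suppose that $n\le d-A_0\sqrt\ell$, so that $k\ge A_0\sqrt\ell-1\ge400$ for large $A_0$. Whether $y\in S_\eta$ is decided by $F(y)$ and $DF(y)|_{T_y}$. Hence Lemmas~\ref{lem:goe} and~\ref{lem:count} give
\[
\prob(\cE_2^c)\le\sum_\eta\E|S_\eta|\cdot|\cM|\cdot e^{-k^2/16}\le2K^2e^{-k^2/16}.
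\]
By \eqref{eq:logs}, this is at most $2^{-\ell}$ when $A_0$ is large. Both claims follow from Lemma~\ref{lem:deriv}, because $2^{-\ell}\le\eps(dp)^{-d}\le\eps/16$.
\end{proof}

\section{Sufficient conditions for approximate solutions}

The arguments of this section are deterministic.

\begin{lemma}\label{lem:newton}
On $\cE_0$, every $x\in\Sp^{d-1}$ with $8L\|F(x)\|\le\sigma(x)^2$ is an approximate solution.
\end{lemma}

\begin{proof}
A zero of $F$ is fixed by $\Phi$, so we may assume $F(x)\ne0$. Then $\sigma_0:=\sigma(x)>0$. Let $x^i$ be the Newton iterates from $x^0=x$, let $v^i$ be the corresponding steps, and put $\beta=\|v^0\|>0$. Since $\sigma_0\le2pB$, we have $\beta\le\sigma_0/(8L)\le1/p$. We show by induction that
\begin{equation}\label{eq:ind}
\sigma(x^i)\ge\sigma_0/2\qquad\text{and}\qquad\|v^i\|\le8^{1-2^i}\beta .
\end{equation}
Assume this for all indices up to $i$. Then $\|x^{i+1}-x^0\|\le\sum_{j\le i}\|v^j\|\le2\beta$, so $\sigma(x^{i+1})\ge\sigma_0-2L\beta\ge\sigma_0/2$. Taylor's formula gives $\|F(x^{i+1})\|\le\|F(x^i+v^i)\|\le L\|v^i\|^2/2$. Therefore
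\[
\|v^{i+1}\|\le L\|v^i\|^2/\sigma_0\le\|v^i\|^2/(8\beta)\le8^{1-2^{i+1}}\beta,
\]
which proves \eqref{eq:ind}.

It follows that the iterates converge to a zero $z$, with $\|x^i-z\|\le2\cdot8^{1-2^i}\beta$. In particular $\|x^1-z\|\le\beta/4$. On the other hand $\|x^1-x^0\|\ge\beta/\sqrt{1+\beta^2}\ge3\beta/4$, so $\|x^0-z\|\ge\beta/2$. Thus, for $i\ge1$,
\[
\|x^i-z\|\le4\cdot8^{1-2^i}\|x^0-z\|\le2^{1-2^i}\|x^0-z\|.\qedhere
\]
\end{proof}

The next proposition is the main step of the proof.

\begin{proposition}\label{prop:criteria}
Assume $\cE_0$. Let $x\in\Sp^{d-1}$ be a point that is not an approximate solution, and put $r=\|F(x)\|$.
\begin{enumerate}
\item[(i)] On $\cE_1$, we have $r>\rho$.
\item[(ii)] On $\cE_2$, some unit vector $v\in T_x$ satisfies $\nabla^2H(x)[v,v]\le-r$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:newton}, $\sigma(x)^2<8Lr$. In particular $0<r\le B\le L$. Choose the scale $\eta$ with
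\[
\frac{\sqrt r}{2L^2}<\eta\le\frac{\sqrt r}{L^2},
\]
and a point $y\in\cN_\eta$ with $\|x-y\|\le\eta$. Both $\|F(x)\|$ and $\sigma(x)$ are at most $3\sqrt{Lr}\le6L^{5/2}\eta$. These functions are $L$-Lipschitz and $L\ge49$, so both $\|F(y)\|$ and $\sigma(y)$ are at most $7L^{5/2}\eta\le L^3\eta$. That is, $y\in S_\eta$.

On $\cE_1$ this forces $\sqrt\rho<\eta\le\sqrt r$, which proves (i).

For (ii), let $u=F(x)/r$ and choose $w\in\cM$ with $\|u-w\|\le1/L$. On $\cE_2$ the pair $(y,w)$ is not flat. So there is a unit vector $v'\in T_y$ with $DF(y)v'=0$ and $\ip{w}{D^2F(y)[v',v']}\le-4$. Put $v=Rv'\in T_x$. Since $L\eta\le\sqrt r/L\le\min(\sqrt r,1)$ and $\|D^2F(y)\|\le L$, inequality \eqref{eq:transport} yields
\[
\|DF(x)v\|^2\le(L\eta)^2\le r,\qquad\ip{u}{D^2F(x)[v,v]}\le-4+L\|u-w\|+L\eta\le-2 .
\]
By \eqref{eq:hess}, $\nabla^2H(x)[v,v]\le r-2r=-r$.
\end{proof}

\section{Analysis of Hessian descent: proof of Theorem~\ref{thm:descent}}\label{sec:descent}

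\paragraph{Correctness.}
By Lemma~\ref{lem:good} we may work on $\cE_0\cap\cE_1\cap\cE_2$. If the algorithm stops because no vector $v$ exists, then its output is an approximate solution by Proposition~\ref{prop:criteria}(ii).

Otherwise, consider one step, and let $h(t)=H(x+tv)$. By the Leibniz rule, $|h^{(4)}(t)|\le\frac12\cdot2^4(2p)^4B^2=M$ for $|t|\le1/p$. Also $s\le\sqrt{B/M}\le1/p$. The odd Taylor terms cancel in the average of $h(s)$ and $h(-s)$, and so
\[
H\Big(\frac{x'}{\|x'\|}\Big)\le\frac{h(s)+h(-s)}2\le H(x)-\frac{rs^2}2+\frac{Ms^4}{24}=H(x)-\frac{11r^2}{24M}\le\Big(1-\frac1{2M}\Big)H(x).
\]
After $T$ steps, therefore, $\|F(x)\|\le Be^{-T/(4M)}$. By \eqref{eq:par} and \eqref{eq:logs}, $4M\log(B/\rho)\le c_2p^4\ell^2$ for a suitable integer $c_2$. The final point then has $\|F(x)\|\le\rho$, and it is an approximate solution by Proposition~\ref{prop:criteria}(i).

\paragraph{Complexity.}
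A monomial is a product of at most $p$ variables. Its value, or any one of its partial derivatives of order one or two, costs $O(p)$ operations. So $F(x)$ costs $O(pN)$ and $\nabla^2H(x)$ costs $O(d^2pN)$.

To look for $v$, write $\nabla^2H(x)+rI$ in an orthonormal basis of $T_x$ and run symmetric Gaussian elimination. If all pivots are positive, the form is positive definite and no $v$ exists. Otherwise, back substitution from the first nonpositive pivot gives a nonzero vector on which the form is nonpositive, and we normalize it. This costs $O(d^3)=O(d^2N)$. The total over all steps is $O(Nd^2p^5\ell^2)$.\qed

\section{Multi-scale search: proof of Theorem~\ref{thm:search}}

\paragraph{Complexity.}
There are at most $\Lambda$ tests, each of cost $O(pN)$. Since $d\le2^n$ and $J=O(\ell)$, this gives the stated bound.

\paragraph{The limit on the number of tests.}
There are $2d\,2^{jn}$ cells of level $j$. By \eqref{eq:gauss}, each passes with probability at most $(4pB\,2^{-j})^n$. So the expected number of cells of level $j$ that pass is at most $2d(4pB)^n$. Every tested cell is a facet, or one of the $2^n$ children of a passing cell of level less than $J$. Without the limit $\Lambda$, the expected number of tests is thus at most
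\[
2d+2dJ(8pB)^n\le\eps\Lambda/2 .
\]
By Markov's inequality and Lemma~\ref{lem:good}, with probability at least $1-\eps$ the limit does not interrupt the search and $\cE_0\cap\cE_1$ holds. We work on this event.

\paragraph{Correctness.}
A returned point has $\|F(y_Q)\|\le t_J\le\rho$, so it is an approximate solution by Proposition~\ref{prop:criteria}(i). In particular, if $F$ has no zero on the sphere, the output is FALSE. Suppose instead that $z\in\Sp^{d-1}$ is a zero. The ray through $z$ meets a nested sequence of cells $Q_0\supset\dots\supset Q_J$ of levels $0,\dots,J$. By \eqref{eq:cell} and $\cE_0$, we have $\|F(y_{Q_j})\|\le2pB\|y_{Q_j}-z\|\le t_j$ for every $j$. All these cells pass, so the search returns a point.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Take $C=2$ and $A=3A_0$. Choose $\delta_0<1$ so small that $2e^{-d/2}<\delta_0$ implies $d\ge6$ and $d-A\sqrt{d\log d}\ge1$. Write $\chi$ for the number of operations.

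\paragraph{Case 1.}
Run Algorithm~\ref{alg:descent} with failure probability $2^{-d}\le2e^{-d/2}$. Since $p<d^2$, we have $\ell\le3d\log_2d+d+1\le9d\log d$. So $n\le d-A_0\sqrt\ell$, and Theorem~\ref{thm:descent} gives $\chi=O(Nd^4(\log d)^2p^5)$. Now $N\ge\binom{d+1}2\ge d^2/2$, and $N\ge\binom{p+5}5\ge p^5/120$ because $d\ge6$. Hence $\chi=O(N^{4.25})$.

\paragraph{Case 2.}
Run Algorithm~\ref{alg:search} with $\eps=p^{-d}=p^{-n-1}$. Here $\ell=O(n\log p)$, so Theorem~\ref{thm:search} gives
\[
\chi\le Np^{2n+2}n^{n/2}(c_3\log p)^{2n}.
\]
Put $q=p/n$. Then $q\ge\sqrt p\ge n$ and $N\ge\binom{p+n}n\ge q^n$, so
\[
p^{2n+2}n^{n/2}=n^4\,q^{2n+2}\,n^{5n/2-2}\le n^4q^{9n/2}\le16^nN^{4.5}.
\]
Thus $\chi\le N^{5.5}(4c_3\log p)^{2n}$. If $p$ exceeds a threshold depending on $\delta'$, the last factor is at most $p^{n\delta'/2}\le q^{n\delta'}\le N^{\delta'}$. Below the threshold, $p$ and $n\le\sqrt p$ are bounded, and the factor is at most a constant depending on $\delta'$.

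\paragraph{Case 3.}
Here either $p<d^2$ and $d\le2\log(2/\delta)$, or $p^d\le1/\delta$. In both situations $d$ and $p$ are bounded in terms of $\delta$. Run Algorithm~\ref{alg:search} with $\eps=\delta$. By Theorem~\ref{thm:search}, $\chi$ is at most $N$ times a constant depending on $\delta$.\qed

\end{document}
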